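# Quantum Langevin approach with classical feedback for polynomial-time simulation of the spin-boson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best published cost guarantee for the spin-boson model in a thermal bath is quasipolynomial, and it requires a piecewise analytic spectral density. Here we prove a polynomial cost at every nonzero temperature and every coupling strength, for spectral densities that are only Hölder continuous. The density must be positive on a finite band and analytic above it. We derive an exact quantum Langevin equation in which the long tail of the complex correlation function becomes a c-number feedback force. The noise added by the feedback is taken out of the thermal noise of the bath, and only a memory of logarithmic length remains quantum. With an arbitrarily weak Ornstein-Uhlenbeck noise present, positivity, analyticity and nonzero temperature are all unnecessary. The result covers baths for which the number of terms in an accurate exponential fit must grow linearly with time.

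## I. Introduction

A quantum Langevin equation (QLE) represents a bath by a fluctuating force and a retarded response [1]. For the spin-boson model [2], Zhou, Chen, Yu and You [3] turned the QLE into a c-number equation and then into a noiseless Bloch equation. Their reduction is exact for a real correlation function, and their closed hierarchy is for the Ornstein-Uhlenbeck (OU) kernel. A thermal bath has a complex correlation function, whose imaginary part they treat approximately. They give no error bound.

Hierarchy and pseudomode methods [4–6] handle complex correlation functions by fitting them with exponentials, and the resulting error can be bounded [7]. Polylogarithmically many exponentials suffice for piecewise analytic spectral densities [8–10]. Vilkoviskiy and Abanin [11] obtained a polynomial bond dimension for the Ohmic bath at zero temperature. For piecewise analytic bosonic baths at any temperature, Trowbridge [12] recently obtained the cost $\exp[O(\log^3(t_f/\epsilon))]$ for final time $t_f$ and error $\epsilon$. Without such smoothness, the general bounds use a number of modes that grows at least linearly with time [13], and we know of no subexponential classical guarantee. Impurity dynamics with unrestricted baths can even be universal for quantum computation [12,14].

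In this paper, we show that thermal noise makes a large class of rough baths classically tractable. The part of the bath that has left a short memory window is measured, and the record is fed back as a force. We choose the measurement and the feedback so that the original complex correlation function is reproduced exactly. This leads to a cost polynomial in $t_f$ and $1/\epsilon$ for the Hölder continuous spectral densities specified in Secs. V and VI. Unlike the Bloch equation of Ref. [3], the method is stochastic. Its trajectories are normalized, so it has no sign problem.

Several ingredients are known. Thermal fluctuations have been treated as classical noise [15,16], and departed bath modes have been measured to define trajectories [17]. Measurement and feedback can imitate an interaction at the price of extra noise [18], and Markovian noise can make many-body dynamics classically simulable [19]. Occupation bounds are used for truncation in Refs. [11,12]. What we add is the exact transfer of the memory tail to feedback, and the cost bound that follows from it.

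Section II splits the correlation function, and Sec. III derives the c-number stochastic QLE. Section IV reduces it to a finite hierarchy and bounds the cost. Sections V and VI apply the method to a bath with OU noise and to a purely thermal bath. We conclude in Sec. VII.

## II. Splitting of the correlation function

We consider ($\hbar=1$)

$$
H_{\rm tot}=H_S(t)+X\sum_k\left(g_ka_k+g_k^*a_k^\dagger\right)+\sum_k\omega_ka_k^\dagger a_k .\tag{1}
$$

The system has $d$ levels, and $X$ is Hermitian with $\|X\|\le1$. The norm and the Lipschitz constant of $H_S(t)$ are at most $\Omega$. We take $\Omega,t_f\ge1$ and $\epsilon<1$. The model of Ref. [3] has $H_S=\omega_0\sigma_z/2$ and $X=\sigma_x$. Initially the bath is thermal at inverse temperature $\beta$ and uncorrelated with the system.

We write $\hat u(\omega)=\int u(t)e^{i\omega t}dt$, and $\check u$ for the inverse transform. Let $J(\omega)$ be the continuum limit of $2\pi\sum_k|g_k|^2\delta(\omega-\omega_k)$, with $J=0$ for $\omega<0$. The correlation function $\alpha(t)$ of the bath force has the spectrum

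$$
\hat\alpha=J+S_{\rm cl},\qquad S_{\rm cl}(\omega)=\frac{J(|\omega|)}{e^{\beta|\omega|}-1}.\tag{2}
$$

The even function $S_{\rm cl}$ is the spectrum of a classical noise. Any further classical Gaussian noise coupled to $X$ is included in it. We put $\alpha_0=\check J$ and assume

$$
J(\omega)\le\frac{A}{1+\omega^2},\qquad \int S_{\rm cl}\,d\omega\le A',\qquad S_{\rm cl}(\omega)\le\frac{A'}{\omega^2}\ \ (|\omega|\ge1).\tag{3}
$$

By Wick's theorem, the term of order $2n$ in the Dyson series of the reduced state $\rho(t)$ depends only on $\alpha$. Its trace norm is at most $[2t^2\alpha(0)]^n/n!$. Hence all zero-mean Gaussian forces with the same $\alpha$ give the same $\rho(t)$.

Let $p(\omega)=4(\omega-\sin\omega)/\omega^3$. This is the transform of $(1-|t|)^2$ on $[-1,1]$, and $(1+\omega^2)p(\omega)$ lies between two positive constants. We say that the bath has a *splitting with memory $\tau$*, a positive integer, if there are a function $K\in L^2$, an even spectrum $N$ and a number $0<\eta\le1$ such that

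$$
K(t)=0\ \ (t<1),\qquad K(t)=\alpha_0(t)\ \ (t>\tau),\tag{4a}
$$

$$
\check N(t)=0\ \ (|t|>\tau),\qquad \eta p\le N\le\frac{A}{1+\omega^2},\tag{4b}
$$

$$
3|\hat K|\le N\le\tfrac12S_{\rm cl}.\tag{4c}
$$

Thus $K$ is the tail of the zero-temperature correlation function, and a portion $N$ of the classical noise dominates it. Splittings are constructed in Secs. V and VI.

Define

$$
S_1=J-2\,{\rm Re}\,\hat K+N,\qquad\text{so that}\qquad \frac N3\le S_1\le\frac{3A}{1+\omega^2}.\tag{5}
$$

By Eqs. (4a) and (4b), $\alpha_1=\check S_1$ vanishes for $|t|>\tau$. Let $\hat f$ be the outer function of the upper half-plane with $|\hat f|^2=S_1$ on the real axis,

$$
\ln\hat f(z)=\frac1{2\pi i}\int\left[\frac1{\omega-z}-\frac{\omega}{1+\omega^2}\right]\ln S_1(\omega)\,d\omega .\tag{6}
$$

We define the feedback kernel $h$ by

$$
\hat h=\hat K/\hat f,\qquad\text{so that}\qquad|\hat h|^2\le N/3 .\tag{7}
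$$

Two standard facts locate the supports of $f$ and $h$ [20]. The Hardy space $H^2$ consists of the transforms of $L^2$ functions supported on $t\ge0$. Also, if $G\in H^2$, $\hat f$ is outer, and $G/\hat f$ is square integrable on the real axis, then $G/\hat f\in H^2$.

Take first $G=e^{i\omega\tau}S_1$. Then $G/\hat f$ is the transform of $f^*(\tau-t)$, so $f$ is supported in $[0,\tau]$. Taking $G=e^{-i\omega}\hat K$ shows that $h$ is supported in $[1,\infty)$.

Finally, put

$$
S_\zeta(\omega)=S_{\rm cl}(\omega)-N(\omega)-|\hat h(\omega)|^2-|\hat h(-\omega)|^2 .
$$

This function is even, and it is nonnegative by Eqs. (4c) and (7). It is therefore the spectrum of a real Gaussian noise $\zeta(t)$. Using $\hat f\hat h=\hat K$, we obtain the identity

$$
\hat\alpha(\omega)=|\hat f(\omega)+\hat h(\omega)^*|^2+|\hat h(-\omega)|^2+S_\zeta(\omega).\tag{8}
$$

## III. C-number stochastic QLE

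Introduce two independent bosonic fields $a(u)$ and $b(u)$ on the real line, both in the vacuum. Write

$$
\Phi_a(g)=\int[g(u)a^\dagger(u)+g^*(u)a(u)]\,du,
$$

and likewise for $b$. With $f_t(u)=f(u-t)$ and $h_t(u)=h^*(t-u)$, consider the Hamiltonian

$$
H(t)=H_S(t)+X\left[\Phi_a(f_t)+Y(t)+\zeta(t)\right],\qquad Y(t)=\Phi_a(h_t)+\Phi_b(h_t^*).\tag{9}
$$

The transforms of $f_t$, $h_t$ and $h_t^*$ are $e^{i\omega t}$ times $\hat f(\omega)$, $\hat h(\omega)^*$ and $\hat h(-\omega)$, respectively. By Eq. (8), the Gaussian force in brackets has exactly the correlation function $\alpha$. Thus Eqs. (1) and (9) give the same reduced state.

Divide the line into cells $[j,j+1]$. In cell $j$ use the real orthonormal functions

$$
e_{j0}=1,\qquad e_{jm}(u)=\sqrt2\cos[\pi m(u-j)]\quad(m\ge1),
$$

and denote the corresponding modes by $a_\nu$ and $b_\nu$, with $\nu=(j,m)$. Then

$$
Y(t)=\sum_\nu c_\nu(t)y_\nu+{\rm H.c.},\qquad y_\nu=a_\nu+b_\nu^\dagger,\qquad c_\nu(t)=\int h(t-u)e_\nu(u)\,du .\tag{10}
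$$

All the $y_\nu$ and their adjoints commute. For $j\le t<j+1$, the function $f_t$ is supported in the cells $j,\dots,j+\tau$, which we call *active*. In the same interval, $Y(t)$ involves only cells up to $j-1$.

It follows that the $b$ modes of cell $j$ stay in the vacuum until time $j+1$. After that time, the cell enters $H(t)$ only through the variables $y_\nu$, which are then conserved. Measuring them at time $j+1$ therefore does not change the reduced dynamics.

With $b_\nu$ in the vacuum, measuring $y_\nu$ is a heterodyne measurement of $a_\nu$. The outcome $y$ maps a state $|\psi\rangle$ to $\langle y|\psi\rangle$ with probability density $\|\langle y|\psi\rangle\|^2/\pi$, where $|y\rangle$ is a normalized coherent state. Cells with $j<0$ give independent vacuum outcomes.

We arrive at the following process for the system and the active cells. Between integer times,

$$
i\frac{d}{dt}|\psi\rangle=\left\{H_S(t)+X\left[\Phi_a(f_t)+F(t)\right]\right\}|\psi\rangle,\qquad F(t)=\zeta(t)+2\,{\rm Re}\sum_\nu c_\nu(t)y_\nu ,\tag{11}
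$$

where the $y_\nu$ are the recorded c-numbers. At each integer time the oldest cell is measured and removed, the state is normalized, and a vacuum cell is added. We have proved:

**Result 1.** *For any splitting (4), the average of the system state over the trajectories of Eq. (11) equals the exact reduced state $\rho(t)$ at all times.*

For the spin, the corresponding QLE is

$$
\dot\sigma_x=-\omega_0\sigma_y,\qquad\dot\sigma_y=\omega_0\sigma_x-2\sigma_z\mathcal B,\qquad\dot\sigma_z=2\sigma_y\mathcal B,
$$

$$
\mathcal B(t)=\Phi_a(f_t)+2\int_{\max(0,t-\tau)}^t{\rm Im}\,\alpha_1(t-s)\,\sigma_x(s)\,ds+F(t).\tag{12}
$$

The operator-valued memory now has length $\tau$. All longer memory is carried by the classical force $F$, with no approximation to ${\rm Im}\,\alpha$.

## IV. Finite hierarchy and its cost

Keep the modes with $m<m_*$ in each cell, and expand $|\psi\rangle$ in the occupation numbers $\mathbf n$ of the active modes. With $f_\nu(t)=\langle e_\nu,f_t\rangle$, the coefficients $\psi_{\mathbf n}\in\mathbb C^d$ obey

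$$
i\dot\psi_{\mathbf n}=[H_S+FX]\psi_{\mathbf n}+X\sum_\nu\left[f_\nu\sqrt{n_\nu}\,\psi_{\mathbf n-\mathbf 1_\nu}+f_\nu^*\sqrt{n_\nu+1}\,\psi_{\mathbf n+\mathbf 1_\nu}\right].\tag{13}
$$

We truncate this hierarchy by keeping only the indices with

$$
Z(\mathbf n)\equiv\prod_{\nu\ {\rm active}}(1+w_\nu)^{n_\nu}\le R,\qquad w_{jm}=1+\pi^2m^2 .\tag{14}
$$

The truncated Hamiltonian is Hermitian. Removing a measured cell and adding a vacuum cell preserve Eq. (14).

The number $D$ of retained indices satisfies

$$
D\le R\sum_{\mathbf n}\frac1{Z(\mathbf n)}=R\prod_\nu\left(1+\frac1{w_\nu}\right)\le R\,e^{7(\tau+1)/6},\tag{15}
$$

because $\sum_m(1+\pi^2m^2)^{-1}\le7/6$.

Let $\Psi(t)$ be the state of the system and both fields under Eq. (9), with the mode cutoff $m_*$ and a fixed realization of the classical noise. Let $\Psi_R(t)$ be its counterpart with the truncation (14). For every driving and every $t\le t_f$, we have (see Appendix A)

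$$
\langle\Psi(t)|Z|\Psi(t)\rangle\le e^{3A(\tau+1)},\tag{16}
$$

$$
\|\Psi(t)-\Psi_R(t)\|\le7t_f\sqrt A\;e^{3A(\tau+1)/2}\left(\frac{w_*}{R}\right)^{1/4},\qquad w_*=2+\pi^2m_*^2 .\tag{17}
$$

Appendix B shows that $m_*$ and the number of time steps can be chosen polynomially large. Equations (15) and (17) then give an error $O(\epsilon)$ with $D$ at most $e^{(6A+2)(\tau+1)}$ times a polynomial.

Each trajectory yields a density matrix of the system. The average of $M$ independent trajectories therefore has mean statistical error at most $\sqrt{d/M}$ in trace norm.

By *cost* we mean the expected number of operations. An arithmetic operation, an elementary function, a random number and an evaluation of $H_S$ or $J$ each count as one. We suppose that $\alpha_0$, $\check S_{\rm cl}$, $K$ and $\check N$ can be evaluated at time $s$ to accuracy $\delta$ at cost ${\rm poly}(s,\tau,1/\delta)$. This holds in both applications below.

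**Result 2.** *Given a splitting (4), the state $\rho(t_f)$ can be estimated with mean trace-norm error at most $\epsilon$ at cost*

$$
e^{C_0(1+A)\tau}\;{\rm poly}(d,\Omega,t_f,A',1/\eta,1/\epsilon),\tag{18}
$$

*where $C_0$ and the degree of the polynomial are absolute constants.*

A splitting with $\tau=O(\ln(t_f/\epsilon))$ and polynomially bounded $1/\eta$ thus gives a polynomial cost.

## V. Rough bath with Ornstein-Uhlenbeck noise

From now on we assume:

**(H1)** The function $(1+\omega^2)J(\omega)$ is bounded and Hölder continuous on $\mathbb R$, with some exponent $0<\mu\le1$.

The letters $C$ and $c$, with or without subscripts, denote positive constants that depend only on $J$, unless stated otherwise.

Fix $0<r\le1$ and an integer $\ell\ge4/r$. For an integer $n\ge1$, let $U$ be $n\ell$ plus a sum of $2n$ independent variables uniform on $[0,\ell]$. We choose

$$
K(t)=\alpha_0(t)\,{\rm Prob}(U<t),\qquad\tau=3n\ell,\tag{19}
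$$

which satisfies Eq. (4a). The characteristic function of $U$ is

$$
E(y)=e^{in\ell y}\left(\frac{e^{i\ell y}-1}{i\ell y}\right)^{2n},\qquad|E(y)|\le4^{-n}\left(\frac r{|y|}\right)^{2n}\quad({\rm Im}\,y\ge0).\tag{20}
$$

It follows (see Appendix C) that

$$
|\hat K(\omega)|\le\frac{Cn^{-\mu/2}}{1+\omega^2}\qquad\text{for all real }\omega .\tag{21}
$$

Suppose that the system also feels an OU noise with correlation function $\frac{\Gamma\gamma}2e^{-\gamma|t|}$, as in Ref. [3]. Then $S_{\rm cl}\ge\Gamma\gamma^2/(\gamma^2+\omega^2)\ge2\eta p$ for some $0<\eta\le1$.

Take $N=\eta p$. By Eq. (21), Eq. (4c) holds once $n\ge C\eta^{-2/\mu}$. This choice does not depend on $t_f$ or $\epsilon$. The bounds (3) and (4b) hold for suitable constants $A$ and $A'$.

The time-domain functions needed in Result 2 are computable. Indeed, $\alpha_0$ and $\check S_{\rm cl}$ are integrals of Hölder functions, with tails $O(\omega^{-2})$ and at worst a singularity $|\omega|^{\mu-1}$ at zero. The probability in Eq. (19) is an explicit spline. We obtain:

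**Result 3.** *Let $J$ satisfy (H1), and let an OU noise of any nonzero strength be present. At every temperature, including zero, Eq. (11) is exact with a fixed finite memory $\tau$. The cost is $O[(d\,\Omega\,t_f/\epsilon)^{q_0}]$, where $q_0$ is an absolute constant and the prefactor depends on the bath.*

## VI. Finite-temperature bath

We now remove the extra noise. The thermal noise is much smaller than $J$ at high frequencies, so in that range we need a stronger bound on the tail. We assume:

**(H2)** There are $0<\Lambda_0<\Lambda$ and $\delta_0>0$ such that $J(\omega)\ge c\,\omega$ on $[0,\Lambda]$, and $J$ continues analytically to the half-strip ${\rm Re}\,\omega>\Lambda_0$, $|{\rm Im}\,\omega|<\delta_0$, with $\omega^2J(\omega)$ bounded there.

Conditions (H1) and (H2) hold for Ohmic and sub-Ohmic baths with exponential or Gaussian cutoff, and for Brownian-oscillator baths. They continue to hold after multiplication by any positive Hölder function that equals one at high frequency.

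Take $r=\min\{1,\delta_0/2,(\Lambda-\Lambda_0)/4\}$ in Sec. V, and put $\Lambda_1=\Lambda_0+2r$. Appendix C then gives

$$
|\hat K(\omega)|\le\frac{C4^{-n}}{1+\omega^2}\qquad(|\omega|>\Lambda_1).\tag{22}
$$

Inside the band, Eq. (2) and (H2) give a lower bound on the thermal noise:

$$
S_{\rm cl}(\omega)\ge s_0\equiv\min\left\{1,\frac{c\Lambda}{e^{\beta\Lambda}-1}\right\}>0\qquad(0<|\omega|\le\Lambda).\tag{23}
$$

We next build $N$. Let $\chi_n$ be the convolution of the indicator function of $[-\Lambda_1-r,\Lambda_1+r]$ with the even probability density $|E|/\int|E|$. On the real axis,

$$
|E(y)|=\left[\frac{\sin(\ell y/2)}{\ell y/2}\right]^{2n}.
$$

Hence $0\le\chi_n\le1$, and $\check\chi_n$ vanishes for $|t|>n\ell$. Moreover $\int|E|\ge c/\sqrt n$, because $|E(y)|\ge1/2$ for $|y|\le1/(\ell\sqrt n)$. Together with Eq. (20), this gives for large $n$

$$
\chi_n\ge\tfrac12\quad(|\omega|\le\Lambda_1),\qquad\chi_n\le C3^{-n}p\quad(|\omega|\ge\Lambda).\tag{24}
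$$

We choose

$$
N=\frac{s_0}2\chi_n+\eta p,\qquad\eta=C_13^{-n}.\tag{25}
$$

Its inverse transform is explicit. For large $n$, Eq. (4b) holds with a constant $A$ independent of $n$ and $\beta$.

The inequality $3|\hat K|\le N$ holds for $|\omega|>\Lambda_1$ by Eq. (22), provided $C_1$ is large enough. It holds for $|\omega|\le\Lambda_1$ by Eqs. (21) and (24), provided $n\ge n_0\equiv Cs_0^{-2/\mu}$. Finally, Eqs. (23) and (24) imply

$$
2N\le S_{\rm cl}+\eta'p,\qquad\eta'=C_23^{-n}.\tag{26}
$$

We have thus split the bath to which a classical noise of spectrum $\eta'p$ has been added. That noise has variance $\eta'$. By Duhamel's formula, it changes $\rho(t_f)$ by at most $2t_f\sqrt{\eta'}$ in trace norm. This is at most $\epsilon/2$ for

$$
n=\left\lceil\max\left\{n_0,\ \log_3(16C_2t_f^2/\epsilon^2)\right\}\right\rceil .
$$

Substituting $\tau=3n\ell$ and $1/\eta=3^n/C_1$ into Eq. (18) gives the central result of this paper.

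**Result 4.** *Let $J$ satisfy (H1) and (H2), with no restriction on its overall strength, and let $0<\beta<\infty$. For every driving $H_S(t)$ allowed in Sec. II, the state $\rho(t_f)$ can be estimated classically with mean trace-norm error $\epsilon$ at cost*

$$
C_{J,\beta}\left(\frac{d\,\Omega\,t_f}{\epsilon}\right)^{q}.\tag{27}
$$

*The exponent $q$ depends only on $J$, and the temperature enters only the prefactor.*

For the usual thermal Ohmic and sub-Ohmic baths, Eq. (27) replaces the quasipolynomial bound of Ref. [12] by a polynomial one. It also applies where no short exponential fit exists. Consider

$$
J(\omega)=\omega e^{-\omega^2}+\varphi(\omega)\sum_{j\ge1}2^{-\mu j}\left[1+\cos(2^j\omega)\right]\qquad(\omega\ge0),\tag{28}
$$

where $0<\mu<1$ and $\varphi\ge0$ is a nonzero smooth function supported in $(1,2)$. The sum is a Weierstrass function with Hölder exponent $\mu$, so (H1) and (H2) hold.

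The correlation function of this bath has echoes of size $t^{-\mu}$ at the times $t=2^j$. Appendix D shows that, for large $t_f=2^{j+1}$, any exponential fit with $L^1$ error at most $c\,t_f^{-\mu}$ on $[0,t_f]$ has at least $c\,t_f$ terms. Certifying a fit through the usual $L^1$ criterion [7] requires the much smaller error $\epsilon/t_f$. Such fits therefore need linearly many pseudomodes. In Eq. (11), all echoes later than $\tau=O(\ln(t_f/\epsilon))$ are classical.

Noise is essential to the construction. At zero temperature without added noise, $\hat\alpha(\omega)=0$ for $\omega<0$. Equation (8) then forces $\hat h$ to vanish on a half-line, and causality gives $h=0$.

## VII. Conclusion

We have derived an exact c-number stochastic QLE for a complex bath correlation function, in which measurement and feedback carry the long-time memory. It gives a polynomial-time classical algorithm for Hölder continuous thermal baths that are positive on a finite band and analytic above it. With any nonzero OU noise present, the Hölder condition (H1) alone suffices.

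The result is a statement about scaling, and we have made no numerical tests. The exponent in Eq. (27) grows with the coupling. The prefactor contains $\exp[O(s_0^{-2/\mu})]$, which is very large at low temperature. Super-Ohmic baths and continuous band edges are covered by Result 3 but not by Result 4. Whether a noiseless equation can reach polynomial cost for the same rough baths remains open.

## Appendix A: Derivation of Eqs. (16) and (17)

It suffices to treat a pure initial state of the system. Let $W(t,s)$ be the propagator of Eq. (9) with the mode cutoff. Its Dyson series converges on vectors with finitely many quanta, and the resulting states have finite moments of the boson number. This justifies the commutators below.

Let $j\le t\le j+1$, and let $\nu$ be an active mode. For $s\le t$, the function $h_s$ vanishes in the active cells, so $[a_\nu,H(s)]=f_\nu(s)X$. This yields a pull-through formula of the type used in Ref. [21]:

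$$
a_\nu W(t,s)=W(t,s)a_\nu-i\int_s^tf_\nu(s')\,W(t,s')XW(s',s)\,ds'.\tag{A1}
$$

Iterating it on the initial vacuum, we get

$$
a_{\nu_1}\cdots a_{\nu_l}\Psi(t)=(-i)^l\int_{I^l}f_{\nu_1}(s_1)\cdots f_{\nu_l}(s_l)\,V(s_1,\dots,s_l)\,d^ls .\tag{A2}
$$

Here $V$ is the evolved vector with $X$ inserted, in time order, at $s_1,\dots,s_l$. It satisfies $\|V\|\le1$. The interval $I=[\max(0,j-\tau),t]$ has length at most $\tau+1$.

For $g\in H^1(\mathbb R)$, integration by parts in each cell gives

$$
\sum_\nu w_\nu|\langle e_\nu,g\rangle|^2=\|g\|^2+\|g'\|^2,\tag{A3}
$$

where the sum is over all modes. Apply this to $g=f*x$ with $x\in L^2(I)$. By Eq. (5), the right side is at most $3A\|x\|^2$. Thus the map

$$
x\mapsto\left(\sqrt{w_\nu}\int_If_\nu(s)x(s)\,ds\right)_\nu
$$

has squared norm at most $3A$. Its $l$th tensor power has squared norm at most $(3A)^l$, also on vector-valued functions. From Eq. (A2),

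$$
\sum_{\nu_1,\dots,\nu_l}w_{\nu_1}\cdots w_{\nu_l}\|a_{\nu_1}\cdots a_{\nu_l}\Psi(t)\|^2\le[3A(\tau+1)]^l .\tag{A4}
$$

The operator $Z$ is the normally ordered exponential of $\sum_\nu w_\nu a_\nu^\dagger a_\nu$. Dividing Eq. (A4) by $l!$ and summing over $l$ proves Eq. (16).

Now let $P$ project onto $Z\le R$, and let $P'$ project onto $Z\le R/w_*$. Write $\Phi$ for $\Phi_a(f_t)$ restricted to the retained modes. The truncation replaces $\Phi$ by $P\Phi P$.

One creation operator multiplies $Z$ by at most $w_*$, so $(\Phi-P\Phi P)P'=0$. The number $\hat n$ of active quanta obeys

$$
\hat n+1\le1+\log_2Z\le2\sqrt Z .
$$

Also $\|\Phi v\|\le2\|f\|\,\|(\hat n+1)^{1/2}v\|$ for any vector $v$, and the same bound holds for $P\Phi P$. Therefore

$$
\|(\Phi-P\Phi P)\Psi\|\le4\|f\|\,\|(\hat n+1)^{1/2}(1-P')\Psi\|\le4\|f\|\sqrt{2\langle Z\rangle}\left(\frac{w_*}R\right)^{1/4}.\tag{A5}
$$

Equation (5) gives $\|f\|^2\le3A/2$. Both evolutions are unitary, so Duhamel's formula with Eqs. (16) and (A5) proves Eq. (17).

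## Appendix B: Discretization and sampling

In this appendix, constants are absolute. "Polynomial" refers to $d$, $\Omega$, $t_f$, $\tau$, $A$, $A'$, $1/\eta$ and $1/\epsilon$, and after the mode cutoff also to $\ln R$.

*Initial cells.* The cells with $j<0$ contribute an independent Gaussian noise to $F$. Adding it to $\zeta$ gives a noise $\zeta_+$ with covariance

$$
\check S_{\rm cl}(t-s)-\check N(t-s)-2\,{\rm Re}\int_0^\infty h(t-u)h^*(s-u)\,du .\tag{B1}
$$

Only cells with $j\ge0$ remain, and $h$ is needed only on $[0,t_f]$.

*Mode cutoff.* Suppose $|\hat g|^2\le3A/(1+\omega^2)$, as holds for $f_t$ and $h_t$. The part of $g$ with $|\omega|>m_*$ has squared norm $O(A/m_*)$. The remaining part has a derivative of squared norm $O(Am_*)$. By Eq. (A3), dropping the modes with $m\ge m_*$ changes $g$ by $O(\sqrt{A/m_*})$ in norm.

The pull-through argument, applied once with the full coupling function of Eq. (9), gives

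$$
\|\Phi_{a,b}(g)\Psi(t)\|\le\|g\|\left[1+O(t\sqrt A)\right]
$$

for any $g\in L^2$ in the model without cutoff. By Duhamel's formula, the cutoff error is $O[t_f(1+t_f\sqrt A)\sqrt{A/m_*}]$. A polynomial $m_*$ suffices.

*Errors in the coefficients.* In the truncated model there are at most $\log_2R$ active quanta. The record therefore obeys

$$
\mathbb E\sum_\nu|y_\nu|^2\le(t_f+1)(m_*+\log_2R).
$$

Suppose that $(f_\nu)$ and $(c_\nu)$ have errors at most $\delta$ in $\ell^2$, $H_S$ has error at most $\delta$ in norm, and $\zeta_+$ has root-mean-square error at most $\delta$. Duhamel's formula and the Cauchy-Schwarz inequality bound the mean error of the state by

$$
O\!\left(t_f\,\delta\sqrt{t_f(m_*+\log_2R)}\right).
$$

An inverse-polynomial $\delta$ suffices.

*Time grid.* We have $\|f_t-f_s\|^2+\|h_t-h_s\|^2=O(A|t-s|)$. The covariance (B1) is bounded above, as a quadratic form, by $\check S_{\rm cl}(t-s)$. Equation (3) then gives $\mathbb E|\zeta_+(t)-\zeta_+(s)|^2=O(A'|t-s|)$ for $|t-s|\le1$. We may thus freeze all coefficients on a polynomial grid that contains the integer times.

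To sample $\zeta_+$ on the grid, we take the square root of the positive part of the computed covariance matrix. The inequality $\|\sqrt{M_1}-\sqrt{M_2}\|_2^2\le\|M_1-M_2\|_1$ for positive matrices [22] shows that inverse-polynomial accuracy of the entries is enough.

*Computation of $f$ and $h$.* Put $t'=t_f+\tau$, and work on the line ${\rm Im}\,z=1/t'$. The function $(z+i)\hat f(z)$ is outer, with boundary modulus between $c\sqrt\eta$ and $\sqrt{3A}$. The same bounds therefore hold in the half-plane. Similarly, $|(z+i)\hat h(z)|\le\sqrt A$ there.

The functions $\alpha_1$ and $K$ are bounded and Hölder continuous of order $1/2$ with constants $O(A)$, because their transforms are $O[A/(1+\omega^2)]$. Hence $S_1(\omega)$ and $\hat K(z)$ can be computed by polynomial quadratures. For $\hat K(z)$, the integrand is damped on the time scale $t'$.

Since $S_1\ge\eta p/3$, the integrand of Eq. (6) is Lipschitz with polynomial constants on every interval of polynomial length. Its tail is $O(\omega^{-2}\ln|\omega|)$ with a polynomial prefactor. Thus $\hat f(z)$ and $\hat h(z)=\hat K(z)/\hat f(z)$ are computable to inverse-polynomial accuracy at polynomial cost, for polynomially large $|z|$.

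Fourier inversion along the line gives $f(s)e^{-s/t'}$ and $h(s)e^{-s/t'}$. Restricting it to $|{\rm Re}\,z|\le w$ causes an $L^2$ error $O(\sqrt{A/w})$. The remaining integrands are Lipschitz by Cauchy's estimate. Undoing the damping on $[0,t']$ multiplies errors by at most $e$. This supplies $f_\nu$, $c_\nu$ and Eq. (B1) to the required accuracy.

*Trajectories.* The set (14) is closed under lowering occupation numbers, so it can be listed at a cost polynomial in $D$ and the number of modes. Each time step requires the exponential of a Hermitian matrix of size $dD$.

The heterodyne measurements are made one mode at a time. With $n_*=\lfloor\log_2R\rfloor$, the Cauchy-Schwarz inequality gives

$$
\frac1\pi\|\langle y|\psi\rangle\|^2\le\sum_{l=0}^{n_*}\frac{e^{-|y|^2}|y|^{2l}}{\pi\,l!}.\tag{B2}
$$

Each term on the right is a probability density with a uniform phase and a Gamma-distributed $|y|^2$. Rejection sampling therefore needs $n_*+1$ trials on average.

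One trajectory thus costs a polynomial in $D$ and the other parameters, and $O(d/\epsilon^2)$ trajectories suffice. This proves Eq. (18).

## Appendix C: Derivation of Eqs. (21) and (22)

For ${\rm Im}\,y>0$, the transform of ${\rm Prob}(U<t)$ is $iE(y)/y$. Hence, for ${\rm Im}\,z>0$,

$$
\hat K(z)=\frac i{2\pi}\int J(\omega')\frac{E(z-\omega')}{z-\omega'}\,d\omega'.
$$

The same integral with a constant in place of $J$ vanishes, as one sees by closing the contour in the upper half-plane of $y=z-\omega'$. We subtract the constant $J({\rm Re}\,z)$ and let ${\rm Im}\,z\to0$. Condition (H1) permits dominated convergence, and we obtain

$$
\hat K(\omega)=\frac i{2\pi}\int\frac{J(\omega-y)-J(\omega)}{y}\,E(y)\,dy .\tag{C1}
$$

For $|y|>r$, Eq. (20) gives $|E(y)/y|\le4^{-n}r^2/|y|^3$. Split this region at $|y|=|\omega|/2$ and use $J\le A/(1+\omega^2)$. Its contribution is at most $C4^{-n}/(1+\omega^2)$.

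For $|y|\le r$, condition (H1) gives

$$
|J(\omega-y)-J(\omega)|\le\frac{C|y|^\mu}{1+\omega^2},
$$

while $|E(y)|\le e^{-cny^2}$. Since $\int|y|^{\mu-1}e^{-cny^2}dy\le Cn^{-\mu/2}$, Eq. (21) follows.

Now assume (H2) and $|\omega|>\Lambda_1$. Then $J$ is analytic, or identically zero, on the closed disk of radius $r$ around $\omega$. On that disk it is bounded by $C/(1+\omega^2)$. The integrand of Eq. (C1) has a removable singularity at $y=0$, so the segment $[-r,r]$ may be replaced by the upper semicircle. There $|E|\le4^{-n}$ by Eq. (20), which proves Eq. (22).

## Appendix D: Exponential fits of the bath in Eq. (28)

Here constants may also depend on $\beta$. By Eq. (2), the spectrum $\hat\alpha$ is a Schwartz function plus

$$
G(\omega)\sum_{j\ge1}2^{-\mu j}\cos(2^j\omega),\qquad G(\omega)=\frac{\varphi(|\omega|)}{|1-e^{-\beta\omega}|}.
$$

The function $g=\check G/2$ is a Schwartz function with $g(0)>0$. For $L=2^j$ and $|s|\le L/4$,

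$$
\alpha(L+s)=L^{-\mu}g(s)+O(L^{-3}).\tag{D1}
$$

Choose a large $\Delta$ and a small $u_0\in(0,\Delta)$ such that

$$
|g(u)|-\sum_{m\ne0}|g(u+m\Delta)|\ge g(0)/2\qquad(0\le u\le u_0).
$$

Let $\tilde\alpha$ be a sum of $M$ complex exponentials with $\int_0^{2L}|\alpha-\tilde\alpha|\,dt\le cL^{-\mu}$, where $c<u_0g(0)/4$. Put $v(s)=\tilde\alpha(L+s)-L^{-\mu}g(s)$ and $M_0=\lfloor L/(4\Delta)\rfloor$.

For large $L$, Eq. (D1) gives $\int_{|s|\le L/4}|v|\,ds\le2cL^{-\mu}$. Averaging over $u\in[0,u_0]$, we find a value of $u$ for which

$$
\sum_{|m|<M_0}|v(u+m\Delta)|\le\frac{2cL^{-\mu}}{u_0}<\frac{L^{-\mu}g(0)}2 .
$$

The $M_0\times M_0$ matrix with entries $\tilde\alpha(L+u+(m-m')\Delta)$ is then strictly diagonally dominant, so it has rank $M_0$. Each exponential contributes a matrix of rank one. Hence $M\ge\lfloor L/(4\Delta)\rfloor$.
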